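# Recognising and Determinising History-Deterministic Büchi Automata in Cubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Our main result is an algorithm that takes a Büchi automaton with $n$ states and $m$ transitions, decides whether it is history-deterministic and, if so, outputs an equivalent deterministic Büchi automaton with at most $n^2$ states, all in time $O(n^2m)$. This improves the determinisation procedure of Acharya, Jurdziński, and Prakash, 2024, by a factor of at least $nm$, and their recognition procedure by a factor of at least $n$. The key step replaces the ranks of a token game, which belong to pairs of states and have quadratic range, by levels, which belong to single states and have linear range. We also determinise history-deterministic generalised Büchi automata with $k$ acceptance sets using $kn^2$ states.

## 1 Introduction

A nondeterministic automaton is history-deterministic (HD) if an accepting run on each word of its language can be built while the word is being read. The notion is usually defined by a game. Adam spells a word one letter at a time, and Eve answers each letter with a transition. The automaton is HD if Eve can ensure that her run is accepting whenever the word is in the language.

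Henzinger and Piterman [HP06] showed that such automata can replace deterministic ones as winning conditions of games. For the Büchi condition the two models are also close in size, and one can be translated into the other in polynomial time. We study how fast this can be done.

### 1.1 Related work

Throughout, $n$ is the number of states, $m$ is the number of transitions, and $\Sigma$ is the alphabet.

**Recognising HD Büchi automata.** Bagnol and Kuperberg [BK18] gave the first polynomial-time algorithm, based on the 2-token game. Lehtinen and Prakash [LP25] extended their characterisation to all parity automata. Acharya, Jurdziński, and Prakash [AJP24] showed that the smaller Joker game suffices for Büchi automata, and obtained the bound $O(|\Sigma|^2n^3m)$.

**Determinising HD Büchi automata.** Kuperberg and Skrzypczak [KS15] proved that $n^2$ states suffice, by a procedure that takes exponential time. Casares, Prakash, and Thejaswini [CPT26] proved that some increase in the number of states can be necessary. Polynomial time was achieved in [AJP24] and, independently, by Abu Radi, Kupferman, and Leshkowitz [AKL24]; see also [Pra25].

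The procedure of [AJP24] modifies the automaton up to $m$ times. After each modification it solves a three-priority game with $O(|\Sigma|n^2)$ vertices and $O(nm)$ edges, which gives time $O(|\Sigma|n^3m^2)$. Finite ranks in these games are at most $n^2$, so the factors $|\Sigma|$ can be dropped. This leaves $O(n^3m)$ for recognition and $O(n^3m^2)$ for determinisation. We know of no better published bound for either task.

### 1.2 Our Contributions

- We solve both tasks with one faster algorithm.

  **Theorem A.** *Given a complete Büchi automaton with $n$ states and $m$ transitions, one can compute in time $O(n^2m)$ the set of states from which it is history-deterministic. If the initial state is in this set, one can compute within the same time an equivalent deterministic Büchi automaton with at most $n^2$ states, and a winning strategy for Eve.*

  Over a fixed alphabet, the cost of determinisation drops from $O(n^7)$ to $O(n^4)$. When $m=O(n)$ it drops from $O(n^5)$ to $O(n^3)$. The proof uses no token-game characterisation of history-determinism.

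- We extend the construction to generalised Büchi automata. Translating to a Büchi automaton and then applying the known bound would give $k^2n^2$ states.

  **Theorem B.** *Every complete HD generalised Büchi automaton with $n$ states, $m$ transitions, and $k$ acceptance sets can be converted in time $O(k^3n^2m)$ into an equivalent deterministic Büchi automaton with at most $kn^2$ states.*

- A standard reduction limits further improvement.

  **Theorem C.** *Assume the strong exponential time hypothesis (SETH). For no $\varepsilon>0$ can history-determinism be decided in time $O(n^{2-\varepsilon})$ for Büchi automata with three letters and $O(n)$ transitions.*

  A gap of a factor $n$ remains: we do not prove that Theorem A is optimal.

Sprint simulation, the treatment of a drop in rank as an accepting transition, and the use of pairs of states in the deterministic automaton all come from [KS15, AJP24]. We raise levels in the manner of Jurdziński's progress measures [Jur00]. There are two main new ingredients. One is a bound on levels that stays valid while the automaton is pruned, so that levels are never reset (Lemma 5). The other is a lexicographic order that replaces the $m$ modifications of [AJP24] by a single sorting step (Section 5.1).

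## 2 Preliminaries

We write $[i,j]$ for $\{i,\dots,j\}$, and $u^{-1}L$ for $\{w\mid uw\in L\}$. Sequences of numbers are compared lexicographically. Running times refer to a RAM with words of logarithmic length.

### 2.1 Automata

A *Büchi automaton* $\mathcal A=(Q,\Sigma,q_0,\Delta)$ has transitions $p\xrightarrow{a}p'$, each of which is either *accepting* or *rejecting*. An infinite run is accepting if it has infinitely many accepting transitions. We write $L(q)$ for the language accepted from $q$, and $L(\mathcal B,q)$ when another automaton $\mathcal B$ is meant. A transition $p\xrightarrow{a}p'$ is *language-preserving* if $L(p')=a^{-1}L(p)$.

We assume that $\mathcal A$ is *complete*: every state has a transition on every letter. Hence $m\ge n|\Sigma|$. Remark 12 treats incomplete automata.

### 2.2 History-Deterministic States

In each round of the *HD game* from $q$, Adam chooses a letter, and Eve extends a run from $q$ by a transition on that letter. Eve wins if her run is accepting or Adam's word is not in $L(q)$. The state $q$ is *HD* if she has a winning strategy. We write $Q_{\mathrm{HD}}$ for the set of HD states, and call $\mathcal A$ HD if $q_0\in Q_{\mathrm{HD}}$.

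By the Büchi–Landweber theorem [BL69], the winner of a game with a finite arena and an $\omega$-regular winning condition has a finite-memory winning strategy. We use it in the following form.

**Lemma 1.** *There are a finite complete deterministic Büchi automaton $\mathcal R$, with no distinguished initial state, and a map $\pi$ from its states onto $Q_{\mathrm{HD}}$, such that:*

1. *$L(\mathcal R,x)=L(\pi(x))$ for every state $x$;*
2. *every transition $x\xrightarrow{a}y$ projects to a language-preserving transition $\pi(x)\xrightarrow{a}\pi(y)$ of $\mathcal A$, and the two are both accepting or both rejecting.*

*Proof.* For each HD state $q$, take the reachable part of the product of $\mathcal A$ with a finite-memory winning strategy from $q$. Let $\mathcal R$ be the disjoint union of these products, and let $\pi$ forget the memory. If $x$ is reached on $u$ in the product for $q$, then
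$$u^{-1}L(q)\subseteq L(\mathcal R,x)\subseteq L(\pi(x))\subseteq u^{-1}L(q).$$
This proves 1. It follows that $\pi(x)$ is HD, since Eve can follow $\mathcal R$ from $x$. Item 2 follows from 1 and the determinism of $\mathcal R$. ∎

The automaton $\mathcal R$ is used only in proofs and is never computed.

## 3 Sufficient to Approximate Language Equivalence

The procedure of [AJP24] begins by solving the Joker game, in order to discard useless states and transitions. We instead keep an over-approximation of the useful ones and refine it $O(n)$ times. The bookkeeping resembles Angluin's observation tables [Ang87].

A *test* is a set of states of the form
$$\langle K\rangle=\{q\in Q\mid L(q)\cap K\neq\emptyset\},\qquad K\subseteq\Sigma^\omega.$$
Let $\mathrm{Pre}_a(T)$ be the set of states that have an $a$-transition into $T$. If $T=\langle K\rangle$, then $\mathrm{Pre}_a(T)=\langle aK\rangle$ is again a test. Tests are stored simply as sets of states.

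**Definition 2.** A *candidate* is a pair $(G,\mathcal T)$, where $Q_{\mathrm{HD}}\subseteq G\subseteq Q$ and $\mathcal T$ is a set of tests. For $p,q\in Q$, write $p\approx q$ if they belong to the same members of $\mathcal T$.

A transition $p\xrightarrow{a}p'$ is *admissible* if $p,p'\in G$ and, for every $T\in\mathcal T$ with $p\in\mathrm{Pre}_a(T)$, we have $p'\in T$. A run is admissible if it starts in $G$ and all its transitions are admissible. The candidate is *stable* if:

- **(S1)** every state of $G$ has an admissible transition on every letter;
- **(S2)** $\mathrm{Pre}_a(T)$ is a union of $\approx$-classes for all $T\in\mathcal T$ and $a\in\Sigma$.

The languages $L(q)$ and the operators $\mathrm{Pre}_a$ always refer to the whole of $\mathcal A$.

**Lemma 3.**

1. *In every candidate, the transitions of $\mathcal R$ project to admissible transitions.*
2. *In a stable candidate, if $p\approx q$, then admissible runs from $p$ and $q$ on the same finite word end in $\approx$-equivalent states.*

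*Proof.* For 1, let $p\xrightarrow{a}p'$ be such a projection. Both states are HD and so lie in $G$. If $p\in\mathrm{Pre}_a(\langle K\rangle)$, then $a^{-1}L(p)=L(p')$ meets $K$, so $p'\in\langle K\rangle$.

For 2, an admissible transition $p\xrightarrow{a}p'$ satisfies $p'\in T\iff p\in\mathrm{Pre}_a(T)$ for all $T\in\mathcal T$. By (S2), the class of $p'$ therefore depends only on $a$ and the class of $p$. Now use induction on the word. ∎

## 4 When $n$ Levels are Enough

### 4.1 Sprint Relations with Levels

Fix a stable candidate and a function $r:G\to\mathbb N$. We call $r(p)$ the *level* of $p$. An admissible transition $p\xrightarrow{a}p'$ *scores* if it is accepting or $r(p')<r(p)$.

**Definition 4.** A set $Z\subseteq\{(p,q)\in G\times G\mid p\approx q\}$ is an *$r$-sprint relation* if, for every $(p,q)\in Z$ and every letter $a$, there is an admissible transition $p\xrightarrow{a}p'$ such that

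- **(i)** it scores, or
- **(ii)** $r(p')=r(p)$, and every admissible transition $q\xrightarrow{a}q'$ is rejecting and satisfies $(p',q')\in Z$.

In game terms, Eve's token at $p$ moves before Adam's token at $q$, and she must score no later than he takes an accepting transition.

A union of $r$-sprint relations is an $r$-sprint relation, so there is a greatest one, $Z_r$. A state $p$ is *covered* if $(p,q)\in Z_r$ for some $q$.

Refining the candidate takes moves away from both players, so $Z_r$ can both gain and lose pairs. Nevertheless, one bound on the levels works for all candidates.

**Lemma 5.** *There is a function $r^*:Q_{\mathrm{HD}}\to[0,n-1]$, independent of the candidate, with the following property. For every stable candidate and every $r$ with $r\le r^*$ on $Q_{\mathrm{HD}}$, each HD state $p$ with $r(p)=r^*(p)$ is covered.*

*Proof.* Consider the strongly connected components, including trivial ones, of the graph of rejecting transitions of $\mathcal R$. Give them distinct numbers so that no rejecting transition increases the number. Let $h(x)$ be the number of the component of $x$, and put
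$$h^*(p)=\min\{h(x)\mid\pi(x)=p\}.$$
Let $r^*(p)$ be the number of distinct values of $h^*$ that are smaller than $h^*(p)$.

Fix a candidate, $r$, and $p$ as in the statement. Choose $x$ with $\pi(x)=p$ and $h(x)=h^*(p)$, and let $C$ be its component. A finite word *stays in $C$ from $y$* if its run in $\mathcal R$ from $y$ uses only rejecting transitions inside $C$. Let $Y$ consist of the pairs $(y,q)\in C\times G$ such that

- $q\approx\pi(y)$, and
- on words that stay in $C$ from $y$, no admissible run from $q$ contains an accepting transition.

We first show that $(x,q)\in Y$ for some $q$. Suppose not. Then every $q\in G$ with $q\approx p$ has an admissible run that contains an accepting transition, on a word that stays in $C$ from $x$. Extend the word inside $C$ until $\mathcal R$ returns to $x$, and extend the run using (S1). By Lemma 3, the extended run again ends in a state $\approx p$.

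Starting at $p$ and concatenating such runs gives an accepting run of $\mathcal A$. On the same word, the run of $\mathcal R$ from $x$ has only rejecting transitions. This contradicts $L(\mathcal R,x)=L(p)$.

It remains to show that
$$Z=\{(\pi(y),q)\mid (y,q)\in Y,\ r(\pi(y))=r(p)\}$$
is an $r$-sprint relation. Take such a pair and a letter $a$. Let $y\xrightarrow{a}y'$ be the transition of $\mathcal R$, and let $t$ be its projection, which is admissible. If $t$ is accepting, it scores. Otherwise
$$h^*(\pi(y'))\le h(y')\le h(y)=h^*(p),$$
and the second inequality is strict if $y'\notin C$. Hence
$$r(\pi(y'))\le r^*(\pi(y'))\le r^*(p)=r(\pi(y)),$$
and again the second inequality is strict if $y'\notin C$.

So if $t$ does not score, then $r(\pi(y'))=r(p)$ and the word $a$ stays in $C$ from $y$. By the definition of $Y$ and Lemma 3, every admissible transition $q\xrightarrow{a}q'$ is then rejecting and has $(y',q')\in Y$. Thus $t$ satisfies (ii). ∎

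### 4.2 Lifting

Starting from a function $r:G\to[0,n-1]$, the procedure LIFT repeatedly picks an uncovered state and increases its level by one. It stops when all states are covered or some level reaches $n$. Let $\deg(p)$ be the number of transitions that enter or leave $p$.

**Lemma 6.** *On a stable candidate, LIFT preserves the inequality $r\le r^*$ on $Q_{\mathrm{HD}}$. If it increases the level of each state $p$ exactly $k_p$ times, it can be run in time*
$$O\Big(nm+\sum_p k_p\,(m+n\deg(p))\Big).$$
*If it stops with all states covered, it also returns $Z_r$. For any $(p,q)\in Z_r$ and letter $a$, a transition as in Definition 4 can then be found by one scan of the $a$-transitions of $p$.*

The first assertion is immediate from Lemma 5, since an uncovered HD state has $r(p)<r^*(p)$. The implementation is given in Appendix A.

## 5 Determinising HD Büchi Automata in Cubic Time

We proceed in two steps. First, we build a deterministic automaton from a candidate in which all states are covered. Then we show that either this automaton is correct from every HD state, or the candidate can be refined.

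### 5.1 Determinising when All States are Covered

In this subsection, fix a stable candidate and a level function $r$ under which every state of $G$ is covered. For $(p,q)\in Z_r$ and a letter $a$, fix a transition $\tau(p,a,q)$ as in Definition 4.

We view $Z_r$ as a directed graph on $G$. It has no dead ends. A *path* in this subsection means a path in this graph.

**Signatures.** The *signature* $\sigma(p)$ is the least sequence $r(p_0)r(p_1)\cdots$ over all infinite paths with $p_0=p$. The minimum exists by König's lemma, and
$$\sigma(p)=r(p)\cdot\min\{\sigma(q)\mid(p,q)\in Z_r\},\tag{1}$$
where the dot denotes concatenation. The next lemma is proved in Appendix B.

**Lemma 7.** *Given $r$ and $Z_r$, the states can be sorted by signature, with ties identified, in time $O(n^2)$.*

An admissible transition $p\xrightarrow{a}p'$ is a *progress* transition if it is accepting or $\sigma(p')<\sigma(p)$. It is *neutral* if it is rejecting and $\sigma(p')=\sigma(p)$. Every transition that scores is a progress transition. A letter $a$ is *quiet at $p$* if $p$ has no progress transition on $a$.

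Let $p_0\cdots p_k$ be a path with $k\ge1$, and put $\ell=r(p_0)\cdots r(p_{k-1})$. The path is *tight* if $\ell$ is a prefix of $\sigma(p_0)$. It is *exact* if $\sigma(p_0)=\ell\cdot\sigma(p_k)$. By (1), a path is exact if and only if each of its edges is exact. Exact paths are tight, and an exact path followed by a tight path is tight.

Imagine a token on each vertex of a path, playing against the next token. Since Eve moves before Adam, all these tokens can move at once. The same feature underlies the lookahead games of [AJP24].

**Lemma 8.** *Let $p_0\cdots p_k$ be a tight path, with $\ell$ as above, and let $a$ be quiet at $p_0$. Put $t_j=\tau(p_j,a,p_{j+1})$ for $j<k$, and let $t_k$ be any admissible $a$-transition from $p_k$. Let $p'_j$ be the target of $t_j$.*

*Then every $t_j$ is rejecting, $p'_0\cdots p'_k$ is a tight path, $r(p'_j)=r(p_j)$ for $j<k$, and*
$$\sigma(p_0)\le\sigma(p'_0)\le\ell\cdot\sigma(p'_k).\tag{2}$$

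*Proof.* Suppose that some $t_j$ with $j<k$ scores, and take the least such $j$. Since $a$ is quiet at $p_0$, we have $j>0$. The transitions $t_0,\dots,t_{j-1}$ satisfy (ii). Hence $p'_0\cdots p'_j$ is a path, $r(p'_i)=r(p_i)$ for $i<j$, and $t_j$ is rejecting. As $t_j$ scores, $r(p'_j)<r(p_j)$. But $\sigma(p_0)$ begins with $r(p_0)\cdots r(p_j)$, so $\sigma(p'_0)<\sigma(p_0)$. This contradicts quietness.

So none of $t_0,\dots,t_{k-1}$ scores, and all of them satisfy (ii). It follows that $t_0,\dots,t_k$ are rejecting and that $p'_0\cdots p'_k$ is a path with the stated levels. This path gives the right inequality in (2), and quietness gives the left one. Both outer terms of (2) begin with $\ell$. Hence so does $\sigma(p'_0)$, and the new path is tight. ∎

Write $p\leadsto q$ if there is an exact path from $p$ to $q$. This implies $p\approx q$. For each such pair, fix the second vertex $p_1$ of some exact path from $p$ to $q$, and let $\mathrm{step}(p,a,q)$ be the transition $\tau(p,a,p_1)$.

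Choose $N\ge1$ such that distinct signatures differ within their first $N$ entries. Write $p\rhd q$ if there is a tight path from $p$ to $q$ with at least $N$ edges. The number $N$ and the relation $\rhd$ are used only in proofs.

**Lemma 9.** *Let $a$ be quiet at $p$.*

1. *If $p\rhd q$ and $q\xrightarrow{a}q'$ is admissible, then this transition is rejecting, and there is a neutral transition $p\xrightarrow{a}p'$ with $p'\rhd q'$.*
2. *The state $p$ has a neutral $a$-transition.*
3. *If $p\leadsto q$, then $a$ is quiet at $q$, and $\mathrm{step}(p,a,q)$ is neutral. Its target $p'$ satisfies $p'\leadsto q'$ for every neutral transition $q\xrightarrow{a}q'$.*

*Proof.* For 1, apply Lemma 8. The signatures of $p$ and $p'$ agree on their first $N$ entries, so they are equal.

For 2, every state has an outgoing exact edge, by (1). Following $N$ such edges gives a state $q$ with $p\rhd q$. Now apply (S1) and item 1.

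For 3, apply Lemma 8 to the exact path that defines $\mathrm{step}(p,a,q)$. Every admissible transition $q\xrightarrow{a}q'$ is rejecting and satisfies
$$\ell\cdot\sigma(q)=\sigma(p)\le\sigma(p')\le\ell\cdot\sigma(q').$$
Thus $\sigma(q')\ge\sigma(q)$, so $a$ is quiet at $q$. By item 2, $q$ has a neutral $a$-transition. For any such transition, both inequalities become equalities. Hence $\mathrm{step}(p,a,q)$ is neutral and the new path is exact. ∎

**Monitors.** A *monitor* is a state $s$ with $s\leadsto s$. Monitors play the role of the sprint deterministic states of [AJP24]. Every state has an outgoing exact edge, so for each $p\in G$ we can fix a monitor $\mu(p)$ with $p\leadsto\mu(p)$.

If $a$ is quiet at a monitor $s$, let $\delta(s,a)$ be the target of $\mathrm{step}(s,a,s)$. Otherwise, leave $\delta(s,a)$ undefined. When it is defined, Lemma 9(3) shows that this transition is neutral and that
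$$\delta(s,a)\leadsto s'\quad\text{for every neutral transition }s\xrightarrow{a}s'.\tag{3}$$
In particular, $\delta(s,a)$ is a monitor. So $\delta$ defines a partial deterministic automaton $\mathcal M$ on the monitors.

Let $\mathrm{Safe}(s)$ be the set of infinite words that have an infinite run in $\mathcal M$ from $s$, and define the test
$$T_s=\langle\mathrm{Safe}(s)\rangle.$$

**Lemma 10.** *A monitor $s$ with $s\in T_s$ is not HD.*

*Proof.* Take $w\in L(s)\cap\mathrm{Safe}(s)$. Let $s_0s_1\cdots$ be its run in $\mathcal M$ from $s$, and let $p_0p_1\cdots$ be any admissible run on $w$ from $s$. We show by induction that $s_i\rhd p_i$ and that all transitions of the latter run are rejecting.

For $i=0$, go $N$ times round an exact cycle through $s$. Suppose that $s_i\rhd p_i$. The next letter is quiet at $s_i$. By Lemma 9(1), the transition from $p_i$ to $p_{i+1}$ is rejecting, and $s_i$ has a neutral transition on this letter to some $s'$ with $s'\rhd p_{i+1}$. By (3), $s_{i+1}\leadsto s'$. Concatenating the two paths gives $s_{i+1}\rhd p_{i+1}$.

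So no admissible run from $s$ accepts $w$. If $s$ were HD, Lemmas 1 and 3 would provide such a run. ∎

**The deterministic automaton.** The states of $\mathcal D$ are the pairs $(p,s)$ in which $s$ is a monitor and $p\leadsto s$. There are at most $n^2$ of them. The transition from $(p,s)$ on $a$ is defined as follows.

- If $a$ is not quiet at $p$, fix a progress transition $p\xrightarrow{a}p'$. Then $\mathcal D$ takes an accepting transition to $(p',\mu(p'))$.
- If $a$ is quiet at $p$, let $p'$ be the target of $\mathrm{step}(p,a,s)$. Then $\mathcal D$ takes a rejecting transition to $(p',\delta(s,a))$.

In the second case, Lemma 9(3) shows that $\delta(s,a)$ is defined and that the new pair is a state of $\mathcal D$.

Call $p\in G$ *refuted* if, for some finite word $u$ and some monitor $s$, there are both

- an admissible run on $u$ from $p$ to a state $\approx s$, and
- a run of $\mathcal A$ on $u$, not necessarily admissible, from $p$ to a state of $T_s$.

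**Lemma 11.**

1. *If $p\in G$ is not refuted, then $L(\mathcal D,(p,\mu(p)))=L(p)$, and following the first component of $\mathcal D$ wins the HD game from $p$.*
2. *Suppose that, for every monitor $s$, no state of $T_s$ is $\approx s$. Then no HD state is refuted.*

*Proof.* For 1, the first components of a run of $\mathcal D$ form an admissible run $\rho$ of $\mathcal A$. Accepting transitions of $\mathcal D$ give progress transitions of $\rho$, and rejecting ones give neutral transitions. If $\rho$ is not accepting, then its signatures are eventually non-increasing. There are only finitely many signatures, so $\rho$ has finitely many progress transitions. Thus an accepting run of $\mathcal D$ always yields an accepting run of $\mathcal A$.

Conversely, suppose that $\mathcal D$ rejects $w$ from $(p,\mu(p))$. Write $w=uv$ so that only rejecting transitions are taken on $v$, and let $(p',s)$ be the state reached on $u$. Then $p'\approx s$ and $v\in\mathrm{Safe}(s)$. An accepting run of $\mathcal A$ from $p$ on $w$ would be in $T_s$ after $u$, so $p$ would be refuted. Hence $w\notin L(p)$. Both assertions follow.

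For 2, suppose that an HD state $p$ is refuted by $u$ and $s$. Then $u^{-1}L(p)$ meets $\mathrm{Safe}(s)$. Following $\mathcal R$ gives an admissible run on $u$ from $p$ to a state $p'$ with $L(p')=u^{-1}L(p)$. So $p'\in T_s$, and $p'\approx s$ by Lemma 3(2). This contradicts the hypothesis. ∎

### 5.2 Towards a Correct Candidate

Start with $G=Q$, $\mathcal T=\emptyset$, and $r=0$. The algorithm works in rounds, each consisting of the steps below. As soon as a state is deleted from $G$ or a test is added to $\mathcal T$, a new round begins. **The remaining states keep their levels from one round to the next.**

1. Compute $\approx$ and the admissible transitions. If (S1) fails at a state, delete that state. If (S2) fails for a set $\mathrm{Pre}_a(T)$, add that set.
2. Run LIFT. If a state reaches level $n$, delete it.
3. Compute $\mathcal M$ and the tests $T_s$. If $s\in T_s$ for some monitor $s$, delete $s$. Otherwise, if some $T_s$ contains a state $\approx s$, add $T_s$.
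4. Output the states of $G$ that are not refuted. If $q_0$ is among them, also output $\mathcal D$ with initial state $(q_0,\mu(q_0))$. Stop.

*Proof of Theorem A.*

**Correctness.** We maintain that $(G,\mathcal T)$ is a candidate and that $r\le r^*$ on $Q_{\mathrm{HD}}$. Every set added to $\mathcal T$ is a test. No HD state is deleted:

- in step 1, by Lemmas 1 and 3(1);
- in step 2, by Lemma 6, because $r^*<n$;
- in step 3, by Lemma 10.

The inequality $r\le r^*$ is preserved by LIFT. It survives a change of candidate because $r^*$ does not depend on the candidate.

When step 4 is reached, the hypothesis of Lemma 11(2) holds. By Lemma 11, the output set is exactly $Q_{\mathrm{HD}}$. If it contains $q_0$, then $\mathcal D$ is equivalent to $\mathcal A$ and gives a winning strategy for Eve.

**Number of rounds.** Each added test splits an $\approx$-class, so at most $n-1$ tests are added. At most $n$ states are deleted. Hence there are at most $2n$ rounds.

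**Cost of step 1.** For one test $T$, time $O(m)$ suffices to compute all the sets $\mathrm{Pre}_a(T)$, find the transitions that $T$ excludes, and check (S2). The classes of $\approx$ take time $O(n^2)$. So this step costs $O(nm)$ per round.

**Cost of step 2.** The level of each state increases at most $n$ times during the whole algorithm. By Lemma 6, all calls of LIFT together take time
$$O\Big(2n\cdot nm+\sum_{p\in Q}n\,(m+n\deg(p))\Big)=O(n^2m).$$

**Cost of step 3.** By Lemma 7 and (1), the graph of exact edges and its strongly connected components can be computed in time $O(n^2)$. This identifies the monitors. As the second vertex of an exact cycle through $s$, take any exact successor of $s$ in the same component. The quiet letters and $\delta$ are then found in time $O(m)$.

The product $\mathcal M\times\mathcal A$ has at most $n^2$ vertices and $nm$ edges. We have $q\in T_s$ exactly when $(s,q)$ can reach a cycle that contains an accepting transition of $\mathcal A$. All such vertices can be found in linear time. So this step costs $O(nm)$ per round.

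**Cost of step 4.** This step runs once. A backward search in the graph of exact edges from each monitor $s$ finds all $p$ with $p\leadsto s$, with the second vertex of a suitable path. For $p=s$ we keep the choice made in step 3. These searches take time $O(n^3)$, and the transitions of $\mathcal D$ then take time $O(nm)$.

By (S1) and Lemma 3(2), admissible transitions induce a deterministic automaton on the $\approx$-classes that meet $G$. Write $[p]$ for the class of $p$. A state $p$ is refuted exactly when, in the product of this automaton with $\mathcal A$, the vertex $([p],p)$ can reach some $([s],q)$ with $s$ a monitor and $q\in T_s$. One backward search decides this for all $p$ in time $O(nm)$.

Since $m\ge n$, the total time is $O(n^2m)$. ∎

**Remark 12.** An incomplete automaton with $n$ states can first be completed with a rejecting sink, and $m$ then counts the added transitions too. The bound of $n^2$ states still holds if the output may also be incomplete. Indeed, a pair $(p,s)$ accepts only words of $L(p)$. This language is empty if $p$ is the sink. It is also empty if $s$ is the sink, because then $\mathrm{Safe}(s)=\Sigma^\omega$ and $p\notin T_s$. So all pairs that involve the sink can be dropped.

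## 6 An Extension and a Lower Bound

### 6.1 Generalised Büchi Automata

A *generalised Büchi automaton* has sets of transitions $F_1,\dots,F_k$. A run is accepting if it meets each of them infinitely often. History-determinism is defined as before.

*Proof of Theorem B.* Form the usual Büchi automaton on $Q\times[1,k]$, with initial state $(q_0,1)$. A transition $t$ from $p$ to $p'$ gives a rejecting transition from $(p,i)$ to $(p',i)$ if $t\notin F_i$. If $t\in F_i$, it gives an accepting transition to $(p',i+1)$, with the index taken cyclically. The runs of the two automata correspond step by step, and the correspondence preserves acceptance. So the new automaton is HD and equivalent to the old one.

Run the algorithm of Section 5.2 on it, in time $O(k^3n^2m)$. Call $Q\times\{i\}$ the $i$-th *copy*. For a state $p$ of the final set $G$, let $\lambda(p)$ be the least index of a copy that contains a monitor $s$ with $p\leadsto s$. Choose $\mu(p)$ in that copy. Keep only those states $(p,s)$ of $\mathcal D$ for which $s$ lies in copy $\lambda(p)$. There are at most $kn\cdot n$ of them.

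Accepting transitions of $\mathcal D$ lead to states that are kept. Consider a rejecting transition from a kept state $(p,s)$ to $(p',\delta(s,a))$. The monitors $s$ and $\delta(s,a)$ are joined by a rejecting transition, so they lie in the same copy. Therefore $\lambda(p')\le\lambda(p)$. If the inequality is strict, redirect the transition to $(p',\mu(p'))$ and leave it rejecting.

Along a sequence of rejecting transitions, $\lambda$ never increases, so at most $k-1$ of them are redirected ones. Every rejecting run thus has a suffix with no accepting and no redirected transitions. The proof of Lemma 11(1) applies with this suffix. ∎

The linear dependence on $k$ is necessary. Over $k\ge2$ letters, a one-state generalised Büchi automaton expresses that every letter occurs infinitely often. An equivalent deterministic Büchi automaton has, for each letter, a reachable closed walk of rejecting transitions that reads all the other letters. No two of these $k$ walks can share a state.

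### 6.2 Recognition Needs Quadratic Time under SETH

The orthogonal vectors problem asks whether two sets $U,V\subseteq\{0,1\}^d$ of size $N$ contain vectors $u\in U$ and $v\in V$ with $\sum_i u_iv_i=0$. Williams [Wil05] showed that, under SETH, it has no algorithm with running time $N^{2-\varepsilon}d^{O(1)}$ for any $\varepsilon>0$.

*Proof of Theorem C.* Let $N,d\ge1$. Use the alphabet $\{0,1,\#\}$, and let $w$ list the vectors of $U$, each preceded by $\#$, followed by $\#^\omega$. Let $\mathcal W$ be a deterministic Büchi automaton for all words other than $w$.

Let $\mathcal V$ accept the words that contain a factor $\#u$ with $u\in\{0,1\}^d$ orthogonal to a vector of $V$. It waits in its initial state, guesses $v\in V$ on some $\#$, checks the next $d$ letters, and enters an accepting sink. Both automata can be built, complete, with $O(Nd)$ states and transitions.

Add a new initial state that moves on every letter to the initial states of both $\mathcal W$ and $\mathcal V$. If there is no orthogonal pair, then $L(\mathcal V)\subseteq L(\mathcal W)$, and Eve wins by entering $\mathcal W$. If there is one, then $w$ is accepted only by $\mathcal V$, and $\#^\omega$ only by $\mathcal W$. Adam then wins whichever automaton Eve enters. So the automaton is HD exactly when there is no orthogonal pair. ∎

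## 7 Discussion

We have shown that HD Büchi automata can be recognised and determinised in the time of $O(n)$ passes over the arena of the 1-token game. The bound on levels in Lemma 5 is what allows the work to be shared between rounds. It holds for every candidate, including those that still contain useless states and transitions.

The natural remaining question is whether time $O(nm)$, up to lower-order factors, is achievable. For recognition on automata with $O(n)$ transitions, this would match Theorem C. We have neither such an algorithm nor a stronger lower bound. Our extra factor $n$ has two sources, and both would have to be removed: a state may be lifted $n$ times, and the tests $T_s$ may be recomputed in each of $2n$ rounds.

Theorem C concerns recognition only. It leaves open whether determinisation is easier when the input is promised to be history-deterministic.

## A Appendix for Section 4

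*Proof of Lemma 6, continued.* Call the pairs with first component $p$ the *row* of $p$. We first show that increasing the level of $p$ creates no new pairs outside this row.

Let $r'$ be obtained from $r$ by adding one to $r(p)$, and let $Z'$ be $Z_{r'}$ without the row of $p$. Take $(x,q)\in Z'$, a letter $a$, and a transition $x\xrightarrow{a}x'$ that satisfies Definition 4 for $r'$ and $Z_{r'}$.

- If $x'\ne p$, the transition satisfies the same condition for $r$ and $Z'$.
- If $x'=p$, then it is accepting or $r'(p)\le r(x)$. In either case it scores for $r$.

So $Z'$ is an $r$-sprint relation, and $Z'\subseteq Z_r$.

We now use counters, as in the simulation algorithm of [HHK95]. We maintain a set $Z\supseteq Z_r$, which initially consists of all $\approx$-equivalent pairs in $G\times G$. For $p,q\in G$ and $a\in\Sigma$ we also maintain:

- a flag $f(p,a,q)$, which is true when every admissible transition $q\xrightarrow{a}q'$ is rejecting and has $(p,q')\in Z$;
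- a counter $c(p,a,q)$, which is the number of admissible transitions $p\xrightarrow{a}p'$ that score, or that have $r(p')=r(p)$ and $f(p',a,q)$ true.

Initialisation takes time $O(nm)$. We apply two operations for as long as possible, stopping early if a level reaches $n$.

- *Removal.* If $(p,q)\in Z$ and some $c(p,a,q)$ is zero, remove $(p,q)$ from $Z$.
- *Refill.* If the row of $p$ in $Z$ is empty, increase $r(p)$ by one and insert all pairs $(p,q)$ with $q\in G$ and $q\approx p$.

A removal preserves $Z\supseteq Z_r$ by Definition 4. A refill preserves it by the observation above, and is applied only to an uncovered state. When neither operation applies, $Z$ is an $r$-sprint relation, so $Z=Z_r$ and all states are covered. The flags then allow each transition to be checked against Definition 4 in constant time.

Applicable operations are found using the sizes of the rows and a worklist of counters that have become zero. Each worklist entry is checked again when it is taken out. This adds only constant time per update.

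After removing $(p,q')$, we scan the transitions that enter $q'$ and clear the affected flags $f(p,a,q)$. For each flag that changes, we scan the $a$-transitions that enter $p$ and update their counters. Between consecutive refills of the row of $p$, each of its pairs is removed at most once, and each flag $f(p,\cdot,\cdot)$ is cleared at most once. The removals in such a period therefore cost $O(m+n\deg(p))$ in total. The same bound holds before the first refill and after the last.

A refill of the row of $p$ recomputes the flags $f(p,\cdot,\cdot)$ in time $O(m)$. For each $q$, it also recomputes the contribution to the counters of every transition that enters or leaves $p$. This takes time $O(n\deg(p))$. No other flags or counters change.

The total time is thus $O\big(nm+\sum_p(k_p+1)(m+n\deg(p))\big)$. Since $\sum_p\deg(p)\le2m$, this is the stated bound. ∎

## B Appendix for Section 5

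Sorting vertices by their least infinite path labels also arises in the indexing of automata, where Cotumaccio [Cot23] gave a quadratic algorithm. We include a direct argument for our setting.

*Proof of Lemma 7.* We maintain an ordered partition of $G$ into blocks, with two invariants. States in the same block have the same level, and states in earlier blocks have strictly smaller signatures. We start with the partition by level.

Let $B(p)$ be the earliest block that contains a $Z_r$-successor of $p$. The successors of $p$ with least signature lie in $B(p)$. If $B$ is not constant on some block, split that block in two. The states with the earliest value of $B$ go first, and the others go second. By (1), this preserves the invariants.

When no split is possible, states in the same block have the same level and the same value of $B$. By (1) and induction on $j$, their signatures agree on the first $j$ entries for every $j$. So the blocks are exactly the classes of equal signature, in increasing order.

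There are fewer than $n$ splits. Given $B$, finding and performing one split and renumbering the blocks takes time $O(n)$.

To maintain $B(p)$, we store the number of successors of $p$ in it. When $B(p)$ is split, we scan its smaller part, using the adjacency matrix of $Z_r$. This gives the number of successors of $p$ in both parts, and hence the new $B(p)$. The size of the smaller part is at most the amount by which $|B(p)|$ decreases. These scans therefore cost $O(n)$ in total for each $p$. Initialisation costs $O(n^2)$, and so does the whole procedure. ∎
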